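\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{{\mathbb{S}_+}}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cp}[1]{\varDelta_{#1}}
\newcommand{\dsim}{\overset{\mathrm{d}}{\sim}}

\numberwithin{equation}{section}

\begin{document}

\title{Fractional moments and the geometry of\\ max-stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  A short proof is given of Molchanov's theorem that identifies
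  max-stable laws having unit Fr\'echet marginals with normalised
  max-zonoids. The proof does not use the exponent measure or the
  de~Haan--Resnick representation. Instead, the direction of the
  max-stable vector is weighted by the $p$th power of its length, where
  $p<1$. The resulting measures live on a compact sphere and satisfy an
  exact identity, which turns into the theorem as $p\uparrow1$. The
  description of max-zonoids by Minkowski sums, the characterisation of
  the associated norms and the uniqueness of the spectral measure are
  also derived.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\xi^{(1)},\xi^{(2)},\dots$ be independent copies of a random vector
$\xi$ in $\R^d$, and let $\vee$ stand for the coordinatewise maximum.
One calls $\xi$ \emph{max-stable} if there are $a_n>0$ and $b_n\in\R^d$
with
\begin{equation}
  \label{eq:ms}
  \xi^{(1)}\vee\cdots\vee\xi^{(n)}\dsim a_n\xi+b_n\,,\quad n\geq2\,,
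\end{equation}
where $\dsim$ means equality in distribution. It is called \emph{simple}
max-stable if, in addition, each coordinate is distributed as a
\emph{unit Fr\'echet} variable $\zeta$, that is,
$\Prob{\zeta\leq t}=e^{-1/t}$ for $t>0$.

The main theorem of Molchanov \cite[Th.~2.1]{mol08} says that the simple
max-stable distribution functions are exactly the functions
\begin{displaymath}
  F(x)=e^{-h(K,x^*)}\,,\quad x^*=(x_1^{-1},\dots,x_d^{-1})\,,
\end{displaymath}
where $h(K,\cdot)$ is the support function of a normalised
\emph{max-zonoid} $K$, the expectation of a random cross-polytope. The
proof in \cite{mol08} quotes the spectral representation of de~Haan and
Resnick \cite{hr77} and Pickands \cite{pic81}, in the form
\cite[Prop.~5.11]{res87}, and translates it into geometric terms. All the
difficulty lies in the quoted result.

The usual proof of that result has three stages, see
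\cite[Ch.~5]{res87} and \cite[Sec.~6.1]{hf06}. First, one constructs the
exponent measure of Balkema and Resnick \cite{br77}, an infinite measure
on the punctured orthant. Next, its scaling property is extended from
complements of boxes to all Borel sets. Lastly, the measure is factorised
in polar coordinates. A different proof, due to Ressel \cite{res13}, goes
through multivariate monotonicity properties and the extreme points of a
convex set of homogeneous functions. The same theorem is the basis of the
theory of $D$-norms, see \cite[Th.~2.3.3]{falk19}.

The purpose of this note is to replace these arguments by one moment
computation. The support function of the cross-polytope spanned by $\xi$
itself has a Fr\'echet law in each positive direction $x$, with scale
$-\log F(x^*)$. If Fr\'echet variables were integrable, taking
expectations would prove the theorem. They are not, but they have all
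moments of order $p<1$. In Section~\ref{sec:zonoids} we take these
moments and let $p\uparrow1$. The only tool is the weak sequential
compactness of a bounded family of measures on a compact metric space.
The proof requires no infinite divisibility, vague convergence, polar
factorisation or extreme points, and the convexity of $-\log F(x^*)$ is
not needed in advance.

The ingredients have precedents. De~Haan \cite{haan78} observed that
weighted maxima of the coordinates are Fr\'echet distributed. The passage
to the critical moment is borrowed from the construction of spectral
measures of symmetric sum-stable laws, as presented by Ledoux and
Talagrand \cite[Sec.~5.1]{lt91}; this is the closest earlier argument.
Fractional moments of independent Fr\'echet variables are known to
generate the logistic norms \cite[Sec.~1]{afz15}. Falk and Stupfler
\cite[Ex.~2.9]{fs19} make the corresponding calculation for dependent
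coordinates, taking the spectral representation as given. To our
knowledge, the calculation has not been used to prove that
representation. The construction of a vector from its max-zonoid, which
is the easy direction, is the standard one of de~Haan \cite{haan84}.

Section~\ref{sec:zonoids} also shows that the correspondence is
bijective and describes max-zonoids by Minkowski sums.
Section~\ref{sec:norms} deduces the version of the theorem for norms,
\cite[Th.~3.1]{mol08}. Section~\ref{sec:spectral}, which is not needed
for these results, shows that the same moments identify the spectral
measure uniquely.

\section{Max-zonoids and fractional moments}
\label{sec:zonoids}

We keep the notation of \cite{mol08}. Put $\EE=[0,\infty)^d$, fix an
arbitrary norm $\|\cdot\|$ on $\R^d$, and let $\Sph$ be the compact set
$\{a\in\EE:\;\|a\|=1\}$. A non-empty convex compact set $K$ is determined
by its \emph{support function} $h(K,x)=\max_{y\in K}\langle x,y\rangle$.
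Support functions are continuous and add under Minkowski addition, and
their uniform distance on the Euclidean unit ball is the Hausdorff
distance between the sets, see \cite[Sec.~1.7, 1.8]{schn}.

Let $e_1,\dots,e_d$ be the standard basis. For $a\in\EE$ the
\emph{cross-polytope} $\cp{a}=\conv\{0,a_1e_1,\dots,a_de_d\}$ has
\begin{equation}
  \label{eq:cp}
  h(\cp{a},x)=\max(0,a_1x_1,\dots,a_dx_d)\,,\quad x\in\R^d\,.
\end{equation}
For a random vector $\eta$ in $\Sph$, the \emph{selection expectation}
$\E\cp{\eta}$ is the convex compact set with support function
$\E h(\cp{\eta},\cdot)$, see \cite[Th.~II.1.22]{mol05}; this property may
be taken as its definition. Every non-zero finite measure $\sigma$ on
$\Sph$ is $c=\sigma(\Sph)$ times the law of some $\eta$. The set
$K_\sigma=c\E\cp{\eta}$ then satisfies
\begin{equation}
  \label{eq:K}
  h(K_\sigma,x)=\int_\Sph h(\cp{a},x)\,\sigma(da)\,,\qquad
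  h(K_\sigma,e_i)=c\E\eta_i\,.
\end{equation}
If $x\in\EE$ has a zero coordinate, then support functions and norms at
$x^*$ are read as $+\infty$. The distribution functions below therefore
vanish outside $(0,\infty)^d$, and it is enough to compare them on this
open orthant.

The only consequence of max-stability that we need is one-dimensional.
Let $\xi$ be simple max-stable. Each coordinate on the left of
(\ref{eq:ms}) is distributed as $n\zeta$. Comparing the left end-points
of the supports gives $b_n=0$, and then $a_n=n$. Fix
$x\in\EE\setminus\{0\}$ and put $Y=h(\cp{\xi},x)=\max_i x_i\xi_i$. The
maximum of $n$ independent copies of $Y$ is distributed as $nY$, so that
$G(s)=\Prob{sY\leq1}$ satisfies $G(ns)=G(s)^n$. Hence $G(s)=G(1)^s$ for
rational $s>0$, and by monotonicity for all $s>0$. Since $0<Y<\infty$
a.s., we have $G(1)=e^{-l(x)}$ with $0<l(x)<\infty$. Thus
\begin{equation}
  \label{eq:frechet}
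  h(\cp{\xi},x)\dsim l(x)\,\zeta\,,\quad x\in\EE\setminus\{0\}\,.
\end{equation}
By the definition of $l$, we have $l(e_i)=1$ and
$\Prob{\xi\leq x}=e^{-l(x^*)}$ for $x\in(0,\infty)^d$.

\begin{theorem}[{\cite[Th.~2.1]{mol08}}]
  \label{thr:main}
  A random vector $\xi$ is simple max-stable if and only if there are
  $c>0$ and a random vector $\eta$ in $\Sph$ with $c\E\eta=(1,\dots,1)$
  such that
  \begin{equation}
    \label{eq:main}
    F(x)=\Prob{\xi\leq x}=\exp\{-c\,h(\E\cp{\eta},x^*)\}\,,
    \quad x\in\EE\,.
  \end{equation}
  Every such pair $(c,\eta)$ arises from some $\xi$.
\end{theorem}
\begin{proof}
  \textsl{Necessity.} For $0<p<1$ the moment
  $m_p=\E\zeta^p=\Gamma(1-p)$ is finite. Define a measure on $\Sph$ by
  \begin{equation}
    \label{eq:sigma-p}
    \sigma_p(A)=\frac{1}{m_p}
    \E\big[\|\xi\|^p\,\mathbf{1}_A(\xi/\|\xi\|)\big]\,.
  \end{equation}
  Since $h(\cp{a},x)$ is homogeneous in $a$, (\ref{eq:frechet}) gives
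  \begin{equation}
    \label{eq:key}
    \int_\Sph h(\cp{a},x)^p\,\sigma_p(da)
    =\frac{\E[h(\cp{\xi},x)^p]}{m_p}=l(x)^p\,,
    \quad x\in\EE\setminus\{0\}\,.
  \end{equation}
  From $\|\xi\|^p\leq\sum_i\|e_i\|^p\xi_i^p$ we get
  $\sigma_p(\Sph)\leq\sum_i\|e_i\|^p$, which is bounded in $p$. As $\Sph$
  is compact, $\sigma_p$ converges weakly to a finite measure $\sigma$
  along some sequence $p\uparrow1$. Moreover, $t^p\to t$ uniformly on
  bounded subsets of $[0,\infty)$, so for each $x$ the integrand in
  (\ref{eq:key}) converges uniformly on $\Sph$ to the continuous function
  $a\mapsto h(\cp{a},x)$. Therefore
  \begin{displaymath}
    \int_\Sph h(\cp{a},x)\,\sigma(da)=l(x)\,,
    \quad x\in\EE\setminus\{0\}\,.
  \end{displaymath}
  In particular, $c=\sigma(\Sph)>0$. If $\eta$ has the law $\sigma/c$,
  then (\ref{eq:K}) yields (\ref{eq:main}) and $c\E\eta_i=l(e_i)=1$.

  \textsl{Sufficiency.} Formula (\ref{eq:main}) implies $F(x)^n=F(x/n)$,
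  which is (\ref{eq:ms}) with $a_n=n$ and $b_n=0$. Letting all
  coordinates other than $x_i$ tend to infinity gives
  $\Prob{\xi_i\leq x_i}=e^{-c\E\eta_i/x_i}=e^{-1/x_i}$.

  \textsl{Existence.} Given $(c,\eta)$, let $T_1<T_2<\cdots$ be the
  points of a unit rate Poisson process on $(0,\infty)$. Mark them with
  i.i.d.\ copies $\eta^{(k)}$ of $\eta$, independent of the process, and
  put
  \begin{equation}
    \label{eq:series}
    \xi=c\bigvee_{k\geq1}\frac{\eta^{(k)}}{T_k}\,.
  \end{equation}
  This vector is finite, because $\Sph$ is bounded and $T_1>0$. For
  $x\in(0,\infty)^d$ we have $\xi\leq x$ exactly when no $k$ satisfies
  $T_k<c\,h(\cp{\eta^{(k)}},x^*)$. The pairs $(T_k,\eta^{(k)})$ form a
  Poisson process whose intensity is the product of the Lebesgue measure
  and the law of $\eta$, see \cite[Sec.~5.2]{king93}. So the number of
  such $k$ is Poisson with mean $c\E h(\cp{\eta},x^*)$, and
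  (\ref{eq:main}) follows.
\end{proof}

\begin{definition}[{\cite[Def.~2.2]{mol08}}]
  A set of the form $K_\sigma=c\E\cp{\eta}$ is a \emph{max-zonoid} with
  \emph{spectral measure} $\sigma$. It is a \emph{dependency set} if
  $h(K_\sigma,e_i)=1$ for $i=1,\dots,d$.
\end{definition}

\begin{cor}
  \label{cor:bij}
  The relation $F(x)=e^{-h(K,x^*)}$ is a bijection between simple
  max-stable laws and dependency sets.
\end{cor}
\begin{proof}
  In view of Theorem~\ref{thr:main}, we only have to check that $F$
  determines $K$. It determines $h(K,\cdot)$ on $(0,\infty)^d$, and so on
  $\EE$ by continuity. By (\ref{eq:cp}) and (\ref{eq:K}),
  $h(K,x)=h(K,x\vee0)$ for all $x\in\R^d$.
\end{proof}

The next statement is the second description of max-zonoids given in
\cite{mol08}. For the related fact that $D$-norms are closed under
pointwise limits, see \cite[Cor.~1.8.5]{falk19}.

\begin{prop}
  \label{prop:sums}
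  A non-empty convex compact set $K\neq\{0\}$ is a max-zonoid if and only
  if it is a Hausdorff limit of finite Minkowski sums
  $\cp{a^1}+\cdots+\cp{a^m}$ with $a^1,\dots,a^m\in\EE\setminus\{0\}$.
\end{prop}
\begin{proof}
  These sums are exactly the sets $K_\sigma$ with finitely supported
  $\sigma$, the summand $\cp{a}$ corresponding to an atom of mass $\|a\|$
  at $a/\|a\|$.

  \textsl{Necessity.} By (\ref{eq:cp}),
  $|h(\cp{a},x)-h(\cp{b},x)|\leq\|a-b\|_\infty\|x\|_\infty$. Split $\Sph$
  into finitely many Borel sets of $\ell_\infty$-diameter at most
  $\varepsilon$ and move the $\sigma$-mass of each set to one of its
  points. This changes $K_\sigma$ by at most $\varepsilon\sigma(\Sph)$ in
  the Hausdorff metric.

  \textsl{Sufficiency.} Let $K_{\tau_n}\to K$. The masses
  \begin{displaymath}
    \tau_n(\Sph)=\int_\Sph\|a\|\,\tau_n(da)
    \leq\sum_{i=1}^d\|e_i\|\,h(K_{\tau_n},e_i)
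  \end{displaymath}
  are bounded, so a subsequence of $\tau_n$ has a weak limit $\sigma$.
  Passing to the limit in (\ref{eq:K}) gives
  $h(K,x)=\int h(\cp{a},x)\,\sigma(da)$ for all $x\in\R^d$. Finally,
  $\sigma\neq0$ because $K\neq\{0\}$.
\end{proof}

\begin{example}
  Let $\xi$ have independent coordinates, so that $l(x)=x_1+\cdots+x_d$
  and $K=[0,1]^d$. Each $\sigma_p$ is carried by the points of $\Sph$
  with all coordinates positive. On the other hand,
  $\int(\sum_i a_i-\max_i a_i)\,\sigma(da)=d-l(1,\dots,1)=0$, so the limit
  $\sigma$ is carried by the coordinate axes. Thus no reweighting of the
  direction of $\xi$ gives $\sigma$ itself, and the limit in $p$ cannot
  be left out.
\end{example}

\section{Norms generated by max-zonoids}
\label{sec:norms}

Write $|x|=(|x_1|,\dots,|x_d|)$. For a dependency set $K=K_\sigma$, the
function
\begin{displaymath}
  \|x\|_K=h(K,|x|)=\int_\Sph\max_{1\leq i\leq d}a_i|x_i|\;\sigma(da)
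\end{displaymath}
is an integral of seminorms and is at least $\|x\|_\infty$. Hence it is
a norm, and Theorem~\ref{thr:main} shows that each simple max-stable
distribution function has the form $e^{-\|x^*\|_K}$. We now show that, up
to scaling of the coordinates, no other norm produces a distribution
function. Products of vectors are taken coordinatewise. A vector $\xi$ is
\emph{semi-simple} max-stable if $\lambda\xi$ is simple max-stable for
some $\lambda\in(0,\infty)^d$.

\begin{theorem}[{\cite[Th.~3.1]{mol08}}]
  \label{thr:norm}
  For a norm $N$ on $\R^d$, there is a random vector $\xi$ in $\EE$ with
  distribution function $F(x)=e^{-N(x^*)}$, $x\in\EE$, if and only if $N$
  agrees on $\EE$ with the support function of a max-zonoid $K$. Any such
  $\xi$ is semi-simple max-stable.
\end{theorem}
\begin{proof}
  Let $\lambda\in(0,\infty)^d$. Replacing $N(x)$ with $N(\lambda x)$
  amounts to replacing $\xi$ with $\lambda\xi$ in the first condition,
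  and $K$ with $\lambda K$ in the second. Since
  $\lambda\cp{a}=\cp{\lambda a}$, Proposition~\ref{prop:sums} shows that
  $\lambda K$ is a max-zonoid whenever $K$ is. So we may assume that
  $N(e_i)=1$ for all $i$.

  \textsl{Sufficiency.} Now $K$ is a dependency set, and
  Theorem~\ref{thr:main} supplies $\xi$.

  \textsl{Necessity.} The homogeneity of $N$ gives $F(x)^n=F(x/n)$, and
  its continuity shows that the marginals are unit Fr\'echet. Thus $\xi$
  is simple max-stable. By Theorem~\ref{thr:main}, $N=h(K,\cdot)$ on
  $(0,\infty)^d$ for a max-zonoid $K$, and the equality extends to $\EE$
  by continuity.
\end{proof}

If $N(x)=N(|x|)$ for all $x$, the condition becomes $N(x)=h(K,|x|)$ on
the whole of $\R^d$, which is how it is written in \cite{mol08}. For a
general norm it has to be read on $\EE$, since $F$ involves no other
values of $N$.

\begin{example}
  The norm $N(x)=\max(|x_1|,|x_2|,|x_1+x_2|)$ equals $x_1+x_2$ on $\EE$,
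  and so yields two independent unit Fr\'echet variables. However,
  $N(1,-1)\neq N(1,1)$.
\end{example}

\section{Uniqueness of the spectral measure}
\label{sec:spectral}

The proof of Theorem~\ref{thr:main} obtained $\sigma$ along a
subsequence. In fact the whole family $\sigma_p$ converges. The reason is
that only the first term in (\ref{eq:series}) fails to be integrable. The
dominance of the first term is a familiar device for series
representations of sum-stable laws, see \cite{st94}.

\begin{theorem}
  \label{thr:unique}
  Let $\xi$ be simple max-stable, and let $\sigma$ be any finite measure
  on $\Sph$ such that $K_\sigma$ is the dependency set of $\xi$. Then the
  measures (\ref{eq:sigma-p}) converge weakly to $\sigma$ as
  $p\uparrow1$. In particular, a dependency set has only one spectral
  measure on $\Sph$.
\end{theorem}
\begin{proof}
  As $\sigma_p$ depends only on the law of $\xi$, we may take $\xi$ from
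  (\ref{eq:series}), with $c=\sigma(\Sph)$ and $\eta$ of law $\sigma/c$.
  Let $g\geq0$ be a Lipschitz function on $\Sph$. Extend it to $\EE$ by
  $g(ta)=tg(a)$ for $t\geq0$. The extension is Lipschitz, since
  $\|z\|\,\big\|y/\|y\|-z/\|z\|\big\|\leq2\|y-z\|$ for $y,z\neq0$.

  The first term $\xi'=c\eta^{(1)}/T_1$ satisfies
  $0\leq\xi-\xi'\leq c\bigvee_{k\geq2}\eta^{(k)}/T_k$. Hence
  $|g(\xi)-g(\xi')|\leq C/T_2$ for a constant $C$. Here
  $\E T_2^{-1}=1$, while $T_1^{-1}$ is unit Fr\'echet and independent of
  $\eta^{(1)}$. Using $|u^p-v^p|\leq|u-v|^p\leq1+|u-v|$ for $u,v\geq0$,
  we obtain
  \begin{displaymath}
    \Big|\int_\Sph g^p\,d\sigma_p-c^p\E[g(\eta)^p]\Big|
    =\frac{\big|\E[g(\xi)^p]-\E[g(\xi')^p]\big|}{m_p}
    \leq\frac{1+C}{m_p}\,.
  \end{displaymath}
  As $p\uparrow1$, we have $m_p\to\infty$ and $g^p\to g$ uniformly on
  $\Sph$, and the masses of $\sigma_p$ stay bounded. Therefore
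  $\int g\,d\sigma_p\to c\E g(\eta)=\int g\,d\sigma$. Differences of such
  functions $g$ are uniformly dense among the continuous functions on
  $\Sph$, which proves the weak convergence.
\end{proof}

\end{document}
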